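\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\chr}{char}
\newcommand{\coh}{\mathrm{coh}\mbox{-}}
\newcommand{\qmod}[1]{\mathrm{qmod}^{#1}\mbox{-}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfp}{\mathbf{p}}
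\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfla}{\boldsymbol{\lambda}}
\newcommand{\bfmu}{\boldsymbol{\mu}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vz}{\vec{z}}
\newcommand{\vh}{\vec{h}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vd}{\vec{d}}
\newcommand{\vw}{\vec{\omega}}

\begin{document}

\title[A short proof of the admissibility criterion]{A short proof of the
admissibility criterion for equivariant relations between weighted
projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite subgroup of the string group acts by degree shifts on the coherent
sheaves over a weighted projective line. Chen, Lin, Ruan and Zhang showed that
the equivariant category again comes from a weighted projective line precisely
when the subgroup is the kernel of an admissible homomorphism. We give a short
proof, in which one implication rests on an identity between integer parts and
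the other on Serre duality. We also find the exact condition on the
characteristic that the criterion requires.
\end{abstract}

\maketitle

\section{Introduction}

Geigle and Lenzing \cite{GL} attached a hereditary category of coherent sheaves
to any finite set of weighted points on the projective line. Its line bundles
are indexed by the string group, and each finite subgroup of this group acts on
the category by degree shifts. Passing to equivariant objects may produce an
elliptic curve \cite{GL,CCZ}, or it may produce another weighted projective
line. Chen and Chen \cite{CC} introduced admissible homomorphisms in order to
construct examples of the second kind. Chen, Lin, Ruan and Zhang \cite{CLRZ}
then proved that these homomorphisms account for all such examples. The purpose
of this note is to simplify the proof of their theorem.

The statement needs a little notation, which is explained fully in Section 2.
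We work over an algebraically closed field $\bfk$, and all functors are
$\bfk$-linear. Let $\bfp=(p_1,\dots,p_t)$ and $\bfq=(q_1,\dots,q_s)$ be
sequences of integers $\geq 2$. We write $\bbL(\bfp)$ for the string group and
$\bbX(\bfp;\bfla)$ for the weighted projective line with weights $\bfp$ and
parameters $\bfla$. For a finite subgroup $H\subseteq\bbL(\bfp)$, consider the
condition
\begin{equation}\tag{$*$}\label{star}
t\leq 2\quad\text{or}\quad \chr\bfk\ \text{does not divide}\ |H|.
\end{equation}
The following is \cite[Theorem A]{CLRZ}. We obtain it from Theorems
\ref{forward} and \ref{converse}.

\begin{ThmA}
For a finite subgroup $H\subseteq\bbL(\bfp)$ satisfying \eqref{star}, the two
conditions below are equivalent.
\begin{itemize}
\item[(1)] $H$ is the kernel of an admissible homomorphism
$\pi\colon\bbL(\bfp)\to\bbL(\bfq)$.
\item[(2)] For every parameter sequence $\bfla$ there is a parameter sequence
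$\bfmu$ with
$$(\coh\bbX(\bfp;\bfla))^H\simeq\coh\bbX(\bfq;\bfmu).$$
\end{itemize}
\end{ThmA}

Condition \eqref{star} is not stated in the arXiv version of \cite{CLRZ}, but it
is used there when $|H|$ distinct $|H|$-th roots of a parameter are chosen. It
excludes exactly the cases in which (1) holds and (2) does not, together with
cases in which both are false:

\begin{ThmB}
If \eqref{star} fails, then $(\coh\bbX(\bfp;\bfla))^H$ is not equivalent to
$\coh\bbX(\bfq;\bfmu)$ for any $\bfla$, $\bfq$ and $\bfmu$.
\end{ThmB}

In \cite{CLRZ}, the implication (1)$\Rightarrow$(2) is reached by classifying
the kernels, computing the matrix of $\pi$ for each kind of kernel and each
degeneration of the weights, and studying compositions and factorizations of
admissible homomorphisms. The converse depends on the way a tube splits under a
group action, which comes from the theory of skew group algebras \cite{RR}.
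Later, Dong, Ruan and Zhang \cite{DRZ} showed in characteristic zero that every
finite $H$ leads to a weighted projective curve, and they computed its genus and
weights. They combine the analysis of tubes with an axiomatic characterization
of such curves.

Two observations shorten the argument. First, let $\fl{\vz\,}$ be the
coefficient of the canonical element in the normal form of $\vz$. Then an
admissible $\pi$ satisfies
$$\Big\lfloor\pi\Big(\sum_i a_i\vx_i\Big)\Big\rfloor
  =\sum_i m_i\Big\lfloor\frac{a_i}{r_i}\Big\rfloor,$$
where the integers $m_i,r_i$ depend only on $\ker\pi$. Both $\bfq$ and $\pi$ can
be read off from this identity, for all kernels at once. It remains only to
choose between two classical families of binary forms, and no homomorphism has
to be factorized. Second, the induction functor commutes with the
Auslander--Reiten translation, by adjunction and Serre duality. This shows both
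that the induced map on line bundles is additive and that its image is
effective. Hence the splitting of tubes is never needed.

Several ingredients are taken from \cite{CLRZ}: the substitution for cyclic
kernels and the test for its surjectivity, the plan of obtaining $\pi$ by
inducing line bundles, the use of ordinary simple sheaves to measure rank, and
the final count of morphisms. Shifting by large multiples of the canonical
element is used for two particular elements in \cite[Lemma 3.2]{CLRZ}.
Proposition \ref{shape} and Lemma \ref{types} below are reformulations, with new
proofs, of results in \cite[Section 3]{CLRZ}. The numbers $m_i,r_i$ and the
Riemann--Hurwitz formula occur in \cite[Proposition 1.2]{DRZ}; for a related
dichotomy in the theory of Cox rings see \cite{ABHW,HW}. The compatibility of
Serre duality with equivariantization is well known \cite{RR,Ch}, and the
effectiveness of the subgroup generated by a non-torsion dualizing element is
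noted in \cite[Section 2.1]{CC}. The binary forms go back to Klein \cite{Kl}.

Section 2 fixes notation and collects the standard facts that we use. Section 3
determines the shape of an admissible homomorphism. Theorem A is proved in
Section 4 and Theorem B in Section 5.

\section{Weighted projective lines and degree shifts}

\subsection{String groups}
It is convenient to allow weights equal to $1$. The abelian group $\bbL(\bfp)$
has generators $\vc,\vx_1,\dots,\vx_t$ and relations $p_i\vx_i=\vc$. Every
element has a unique \emph{normal form} $\vx=\sum_i l_i\vx_i+l\vc$ with
$0\leq l_i<p_i$ and $l\in\bbZ$. We put
$$\fl{\vx}=l,\qquad \mult(\vx)=\max\{l+1,0\},\qquad
  \supp\vx=\{i\mid l_i\neq0\}.$$
Let $\rho_i\colon\bbL(\bfp)\to\bbZ/p_i\bbZ$ be the homomorphism
$\vx\mapsto l_i$. The normal form shows that
\begin{gather}
\fl{\vx}-\fl{\vx-\vx_i}=
\begin{cases}1&\text{if }\rho_i(\vx)=0,\\0&\text{otherwise,}\end{cases}
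\label{jump}\\
\fl{\vx}+\fl{-\vx}=-|\supp\vx\,|.\label{sym}
\end{gather}
Let $\delta\colon\bbL(\bfp)\to\mathbb{Q}$ be the homomorphism with
$\delta(\vc)=1$. It vanishes on torsion elements, and
\begin{equation}\label{positive}
\mult(\vx)>0\ \text{ and }\ \delta(\vx)\leq0\quad\Longrightarrow\quad\vx=0.
\end{equation}
The \emph{dualizing element} $\vw=(t-2)\vc-\sum_i\vx_i$ satisfies
$\rho_i(\vw)=-1$ for all $i$. In $\bbL(\bfq)$ we write $\vd,\vz_j,\vw'$ in place
of $\vc,\vx_i,\vw$.

\subsection{Coherent sheaves}
Let $\bfla=(\lambda_1,\dots,\lambda_t)$ consist of distinct points of
$\mathbb{P}^1_\bfk$, cut out by linear forms $\ell_i(u,v)$. The coordinate
algebra of $\bbX=\bbX(\bfp;\bfla)$ is
$$S=S(\bfp;\bfla)=\bfk[u,v,x_1,\dots,x_t]\big/
  \big(x_i^{p_i}-\ell_i(u,v)\mid 1\leq i\leq t\big),$$
graded by $\deg u=\deg v=\vc$ and $\deg x_i=\vx_i$. For $\vx$ in normal form,
\begin{equation}\label{basis}
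S_{\vx}=x_1^{l_1}\cdots x_t^{l_t}\cdot\bfk[u,v]_l,\qquad
\dim S_{\vx}=\mult(\vx).
\end{equation}
Rescaling the $\ell_i$ or changing the coordinates $u,v$ gives an isomorphic
graded algebra. So, for any numbering of the points, we may assume
\begin{equation}\label{normal}
\ell_1=u,\qquad\ell_2=v,\qquad\ell_i=v-\lambda_iu\ \ (i\geq3),\qquad
\lambda_3=1.
\end{equation}
Inserting or deleting a point of weight $1$ changes neither $\bbL(\bfp)$ nor
$S$. If $t<2$, we insert such points to make $t=2$.

For an algebra $A$ graded by a group $G$, let $\qmod{G}A$ be the category of
finitely generated graded modules modulo the finite-dimensional ones. Then
$\coh\bbX=\qmod{\bbL(\bfp)}S$, and $\co$ is the image of $S$. We use the
following facts from \cite[Sections 1 and 2]{GL}.
\begin{itemize}
\item[(C1)] $\Hom(\co(\vx),\co(\vy))=S_{\vy-\vx}$. There are natural
isomorphisms $D\Ext^1(M,N)\cong\Hom(N,\tau M)$, where $D$ is the $\bfk$-dual and
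$\tau M=M(\vw)$.
\item[(C2)] Every sheaf is the direct sum of a vector bundle and a sheaf of
finite length. Every line bundle is isomorphic to $\co(\vx)$ for a unique $\vx$.
\item[(C3)] A point $\lambda\notin\bfla$, cut out by a linear form $\ell$,
carries one simple sheaf $T_\lambda=S/\ell S$, and
$\dim\Hom(E,T_\lambda)=\rk E$ for every vector bundle $E$. The simple sheaves at
$\lambda_i$ are the cokernels $T_{i,\vx}$ of
$x_i\colon\co(\vx)\to\co(\vx+\vx_i)$. They depend only on $\rho_i(\vx)$, and so
they form a single finite $\tau$-orbit.
\end{itemize}

For a sheaf $C$ of finite length, define $\det C\in\bbL(\bfp)$ by adding $\vx_i$
for each composition factor at $\lambda_i$ and $\vc$ for each other composition
factor. Clearly $\det\tau C=\det C$. By \eqref{basis}, a nonzero morphism
$\co(\vx)\to\co(\vy)$ is a product of variables $x_i$ and of linear forms $\ell$
as in (C3). Hence it is injective, and its cokernel has determinant $\vy-\vx$.

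\subsection{Admissible homomorphisms}
An infinite subgroup $G\subseteq\bbL(\bfq)$ is \emph{effective} if
$\rho_j(G)=\bbZ/q_j\bbZ$ for all $j$; see \cite{CCZ}.

\begin{defn}[\cite{CC}]
A homomorphism $\pi\colon\bbL(\bfp)\to\bbL(\bfq)$ with kernel $H$ is
\emph{admissible} if $\im\pi$ is effective and
\begin{equation}\label{adm}
\mult(\pi(\vx))=\sum_{\vh\in H}\mult(\vx+\vh)\qquad
\text{for all }\vx\in\bbL(\bfp).
\end{equation}
\end{defn}

Here $H$ is necessarily finite, as $\bbL(\bfp)$ has rank one and $\im\pi$ is
infinite.

\subsection{Equivariant sheaves}\label{equivariant}
Let $H\subseteq\bbL(\bfp)$ be a finite subgroup. An object of $(\coh\bbX)^H$ is
a sheaf $M$ with isomorphisms $\alpha_{\vh}\colon M\to M(\vh)$, for $\vh\in H$,
such that $\alpha_{\vh+\vh'}=\alpha_{\vh'}(\vh)\circ\alpha_{\vh}$. Morphisms
must commute with these isomorphisms. The forgetful functor $U$ is exact and
faithful. The induction functor $F$ sends $M$ to $\bigoplus_{\vh\in H}M(\vh)$,
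with $H$ permuting the summands. It is exact, and it is both left and right
adjoint to $U$, since a finite sum is also a product.

The next proposition consists of two general facts about changing the grading.
They enter \cite{CLRZ} through \cite[Proposition 2.4]{CC}. We recall why they
hold in every characteristic.

\begin{prop}[{\cite[Corollary 4.4, Propositions 5.2 and 6.6]{CCZ}}]
\label{regrade}
\leavevmode
\begin{itemize}
\item[(1)] $(\coh\bbX)^H\simeq\qmod{\bbL(\bfp)/H}S$, where $S$ is graded by the
cosets of $H$.
\item[(2)] If $G\subseteq\bbL(\bfp)$ is effective, then
$\coh\bbX\simeq\qmod{G}S_G$, where $S_G=\bigoplus_{\vx\in G}S_{\vx}$.
\end{itemize}
\end{prop}

\begin{proof}
(1) An equivariant structure on a graded module is a coherent identification of
its components within each coset of $H$. Thus equivariant graded modules amount
to $\bbL(\bfp)/H$-graded modules. A morphism in either quotient category is a
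morphism between the truncations to the degrees with $\delta\geq a$, for
$a\gg0$. Since $H$ is finite and commutes with truncation, the equivalence
passes to the quotients.

(2) The algebra $S$ is finite over $\bfk[u^N,v^N]\subseteq S_G$ for some $N$.
The exact functor $M\mapsto M_G$ has the left adjoint $S\otimes_{S_G}-$, with
invertible unit. So it suffices to show that $M$ is finite-dimensional whenever
$M_G$ is. Fix $i$. By effectiveness, a monomial in the $x_j$ with $j\neq i$
moves any given homogeneous element of $M$ into $M_G$, in arbitrarily large
degree. Hence a power of $\prod_{j\neq i}x_j$ kills $M$. Away from the origin of
$\operatorname{Spec}S$ at most one $x_j$ vanishes, so $M$ is supported at the
origin.
\end{proof}

\section{The shape of an admissible homomorphism}

Let $\pi\colon\bbL(\bfp)\to\bbL(\bfq)$ be admissible, with kernel $H$. Put
$$n=|H|,\qquad e_i=|\rho_i(H)|,\qquad r_i=p_i/e_i,\qquad m_i=n/e_i.$$
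Thus the values of $\rho_i$ on $H$ are the multiples of $r_i$, and each is taken
$m_i$ times.

\subsection{The integer part of $\pi$}

\begin{lem}\label{floor}
For $\vx=\sum_i a_i\vx_i$ with arbitrary integers $a_i$, we have
\begin{align}
\fl{\pi(\vx)}+1&=\sum_{\vh\in H}\big(\fl{\vx+\vh}+1\big),\label{linear}\\
\fl{\pi(\vx)}&=\sum_i m_i\fl{a_i/r_i},\label{key}\\
|\supp\pi(\vx)|&=\sum_{i\,:\,r_i\nmid a_i}m_i.\label{count}
\end{align}
\end{lem}

\begin{proof}
Choose $N\geq1$ with $\pi(N\vc)=N'\vd$ for some integer $N'$. By \eqref{adm},
$\mult(N'\vd)\geq\mult(N\vc)\geq2$, so $N'\geq1$. For $b\gg0$, equation
\eqref{adm} at $\vx+bN\vc$ therefore reads
$$\fl{\pi(\vx)}+1+bN'=\sum_{\vh\in H}\big(\fl{\vx+\vh}+1+bN\big).$$
The constant terms give \eqref{linear}.

Both sides of \eqref{key} vanish when all $a_i$ are zero. Now lower one $a_i$ by
$1$. By \eqref{linear} and \eqref{jump}, the left side drops by the number of
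$\vh\in H$ with $\rho_i(\vx+\vh)=0$. This number is $m_i$ if $r_i\mid a_i$ and
$0$ otherwise, so the right side drops by the same amount. This proves
\eqref{key}. (The step is a variant of Hermite's identity for integer parts.)

Finally, add \eqref{key} for $\vx$ and for $-\vx$, and use \eqref{sym}. This
gives \eqref{count}.
\end{proof}

\begin{prop}\label{shape}
After entries equal to $1$ are inserted into $\bfq$, its index set is a disjoint
union $J_1\sqcup\dots\sqcup J_t$ such that
$$|J_i|=m_i,\qquad q_j=r_i\ \ (j\in J_i),\qquad
  \pi(\vx_i)=\sum_{j\in J_i}\vz_j.$$
\end{prop}

\begin{proof}
We evaluate \eqref{key} and \eqref{count} at three elements. At $r_i\vx_i$ they
give
\begin{equation}\label{power}
r_i\,\pi(\vx_i)=m_i\vd.
\end{equation}
At $\vx_i$, for $r_i>1$, they show that $\fl{\pi(\vx_i)}=0$ and that
$J_i:=\supp\pi(\vx_i)$ has $m_i$ elements. At $\vx_1+\dots+\vx_t$ they give a
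support with $\sum_{r_i>1}|J_i|$ elements. This support lies in the union of
these $J_i$, so they are pairwise disjoint.

For $r_i>1$, write $\pi(\vx_i)=\sum_{j\in J_i}b_j\vz_j$ with $0<b_j<q_j$. By
\eqref{power}, the $m_i$ numbers $r_ib_j/q_j$ are positive integers with sum
$m_i$. Hence $q_j=r_ib_j$. The group $\rho_j(\im\pi)$ is generated by $b_j$ if
$j$ lies in some $J_i$, and it is zero otherwise. By effectiveness, every $j$
lies in some $J_i$ and $b_j=1$.

For $r_i=1$, we have $\pi(\vx_i)=m_i\vd$, and we let $J_i$ consist of $m_i$ new
indices of weight $1$.
\end{proof}

\subsection{The numbers $e_i$}

\begin{lem}\label{types}
Up to renumbering, one of the following holds:
\begin{itemize}
\item[(C)] $(e_1,\dots,e_t)=(n,n,1,\dots,1)$;
\item[(K)] $(e_1,\dots,e_t)=(2,2,2,1,\dots,1)$ and $n=4$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $n>1$. At $\vx=0$, equation \eqref{linear} gives
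$\sum_{\vh}\fl{\vh}=1-n$. Hence $\sum_{\vh}|\supp\vh\,|=2n-2$ by \eqref{sym}.
The index $i$ lies in $n-m_i$ of these supports, so we obtain the
Riemann--Hurwitz relation
$$\sum_i\Big(1-\frac1{e_i}\Big)=2\Big(1-\frac1n\Big).$$
Each nonzero term on the left lies between $\frac12$ and $1-\frac1n$, so there
are two or three of them. If there are two, we have (C).

If there are three, then $\frac1{e_1}+\frac1{e_2}+\frac1{e_3}>1$, and the triple
is $(2,2,e)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. For $\vh\in H$, the torsion
element $\operatorname{lcm}(e_1,e_2)\vh$ lies in $\bbZ\vx_3$, so it is zero.
Thus $e_3\mid\operatorname{lcm}(e_1,e_2)$, and likewise for the other orderings.
This leaves only $(2,2,2)$, and then $n=4$.
\end{proof}

These are the cyclic and Klein types of \cite{CLRZ}. The trivial kernel is the
case $n=1$ of (C).

\section{Equivariant equivalences and admissibility}

\subsection{From a homomorphism to an equivalence}

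\begin{thm}\label{forward}
Let $\pi\colon\bbL(\bfp)\to\bbL(\bfq)$ be admissible, and suppose that
$H=\ker\pi$ satisfies \eqref{star}. For every $\bfla$ there are a parameter
sequence $\bfmu$ and an algebra isomorphism
$\phi\colon S(\bfp;\bfla)\to S(\bfq;\bfmu)_{\im\pi}$ taking degree $\vx$ into
degree $\pi(\vx)$. Consequently,
$(\coh\bbX(\bfp;\bfla))^H\simeq\coh\bbX(\bfq;\bfmu)$.
\end{thm}

\begin{proof}
Number the points as in Lemma \ref{types} and normalize them as in
\eqref{normal}. Define forms $g_i\in\bfk[\xi,\eta]$ of degree $m_i$ by
\begin{align*}
\text{(C)}\quad&g_1=\xi,\quad g_2=\eta,\quad
  g_i=\eta^n-\lambda_i\xi^n\ \ (i\geq3);\\
\text{(K)}\quad&g_1=2\xi\eta,\quad g_2=\xi^2+\eta^2,\quad g_3=\xi^2-\eta^2,\quad
  g_i=g_2^2-\lambda_ig_1^2\ \ (i\geq4).
\end{align*}
In both cases
\begin{equation}\label{pencil}
g_i^{e_i}=\ell_i(g_1^{e_1},g_2^{e_2})\qquad(1\leq i\leq t).
\end{equation}
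As $g_1$ and $g_2$ are coprime, \eqref{pencil} shows that the $g_i$ are pairwise
coprime. By \eqref{star}, none of them has a repeated factor. To see this in
case (K) for $i\geq4$, note that $g_i$ is the product of the two forms
$\xi^2\pm2\sqrt{\lambda_i}\,\xi\eta+\eta^2$, where $\lambda_i\neq0,1$.

With $J_i$ as in Proposition \ref{shape}, we can therefore write
$g_i=\prod_{j\in J_i}\ell'_j$, where the linear forms $\ell'_j$ cut out distinct
points $\mu_j$. Put
$$S'=S(\bfq;\bfmu)=\bfk[\xi,\eta,(z_j)_j]\big/
  \big(z_j^{q_j}-\ell'_j(\xi,\eta)\big)_j,$$
and set
$$\phi(u)=g_1^{e_1},\qquad\phi(v)=g_2^{e_2},\qquad
  \phi(x_i)=\prod_{j\in J_i}z_j.$$
Then $\phi(x_i)^{r_i}=g_i$. By \eqref{pencil}, $\phi$ is an algebra homomorphism
$S\to S'$. By Proposition \ref{shape}, it takes degree $\vx$ into degree
$\pi(\vx)$.

Let $m=1$ in case (C) and $m=2$ in case (K). Then $m$ divides every $m_i$. So by
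Proposition \ref{shape}, each $\vz\in\im\pi$ has a normal form
$\sum_i l_i\sum_{j\in J_i}\vz_j+l\vd$ with $m\mid l$, and \eqref{basis} gives
$$S'_{\vz}=\phi(x_1^{l_1}\cdots x_t^{l_t})\cdot\bfk[\xi,\eta]_l.$$
The forms $g_1,\dots,g_{m+1}$ lie in $\phi(S)$ and span $\bfk[\xi,\eta]_m$.
Hence $S'_{\vz}\subseteq\phi(S)$, that is, $\phi$ maps
$\bigoplus_{\pi(\vx)=\vz}S_{\vx}$ onto $S'_{\vz}$. These two spaces have the
same dimension by \eqref{adm}. Thus $\phi\colon S\to S'_{\im\pi}$ is an
isomorphism of algebras graded by $\bbL(\bfp)/H\cong\im\pi$. Proposition
\ref{regrade} now gives
\[(\coh\bbX(\bfp;\bfla))^H\simeq\qmod{\bbL(\bfp)/H}S
  \simeq\qmod{\im\pi}S'_{\im\pi}\simeq\coh\bbX(\bfq;\bfmu).\qedhere\]
\end{proof}

\subsection{From an equivalence to a homomorphism}
For the converse, one choice of parameters suffices and the characteristic is
arbitrary.

\begin{thm}\label{converse}
Let $H\subseteq\bbL(\bfp)$ be a finite subgroup, and let
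$\Phi\colon(\coh\bbX(\bfp;\bfla))^H\to\coh\bbX(\bfq;\bfmu)$ be an equivalence.
Then $H$ is the kernel of an admissible homomorphism
$\pi\colon\bbL(\bfp)\to\bbL(\bfq)$.
\end{thm}

\begin{proof}
The exact functors $P=\Phi F$ and $Q=U\Phi^{-1}$ are adjoint on both sides, and
$QPM\cong\bigoplus_{\vh\in H}M(\vh)$. In particular,
\begin{equation}\label{hom}
\Hom(P\co(\vx),P\co(\vy))\cong\bigoplus_{\vh\in H}S_{\vy-\vx+\vh}.
\end{equation}

(1) \emph{$P$ commutes with $\tau$.} An adjunction between exact functors
extends to $\Ext^1$: apply $Q$ to an extension and pull back along the unit. So
by (C1), naturally in $N$,
\begin{align*}
\Hom(N,P\tau M)&\cong\Hom(QN,\tau M)\cong D\Ext^1(M,QN)\\
&\cong D\Ext^1(PM,N)\cong\Hom(N,\tau PM).
\end{align*}
Yoneda's lemma gives $P\tau M\cong\tau PM$.

(2) \emph{$P\co(\vx)$ is a line bundle.} Let $\lambda\notin\bfla$ be cut out by
$\ell$. Choose an algebra homomorphism $\varepsilon\colon S\to\bfk$ sending
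$(u,v)$ to a nonzero solution of $\ell=0$; then all $\varepsilon(x_i)$ are
nonzero. Consider the graded module with a copy of $\bfk$ in each degree $\vy$
with $\delta(\vy)\geq0$, on which a homogeneous $f\in S$ acts by the scalar
$\varepsilon(f)$. By \eqref{basis}, $\varepsilon$ identifies $S/\ell S$ with
this module in all but finitely many degrees, so the module represents
$T_\lambda$. It is equal to its shifts by $H$, so the identity maps make it
equivariant. Thus $T_\lambda\cong QN_\lambda$ for some sheaf $N_\lambda$, which
is simple because $Q$ is exact and faithful.

The $N_\lambda$ are infinitely many pairwise non-isomorphic simple sheaves, and
$$\dim\Hom(P\co(\vx),N_\lambda)=\dim\Hom(\co(\vx),T_\lambda)=1.$$
By (C2) and (C3), $\dim\Hom(P\co(\vx),N)=\rk P\co(\vx)$ for all but finitely
many simple sheaves $N$. So $P\co(\vx)$ has rank one. By \eqref{hom} and
\eqref{positive}, its endomorphism ring is $\bfk$. Hence it is indecomposable,
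and it is a line bundle by (C2).

Define a map $\pi$ by $P\co(\vx)\cong\co(\pi(\vx))$. After composing $\Phi$ with
a degree shift, we may assume $\pi(0)=0$.

(3) \emph{$\pi$ is a homomorphism.} Applying $P$ to the exact sequence
$0\to\co(\vx)\to\co(\vx+\vx_i)\to T_{i,\vx}\to0$ gives
$$\pi(\vx+\vx_i)-\pi(\vx)=\det PT_{i,\vx}.$$
For fixed $i$, the sheaves $PT_{i,\vx}$ lie in one $\tau$-orbit, by (C3) and
(1). So the right side does not depend on $\vx$. Hence
$\pi(\vx+\vx_i)=\pi(\vx)+\pi(\vx_i)$ for all $\vx$ and $i$, and the $\vx_i$
generate $\bbL(\bfp)$.

(4) \emph{$\pi$ is admissible with kernel $H$.} Taking dimensions in \eqref{hom}
gives
$$\mult(\pi(\vx))=\sum_{\vh\in H}\mult(\vx+\vh).$$
If $\vx\in H$, then $\pi(\vx)$ is a torsion element of positive multiplicity, so
it is zero by \eqref{positive}. Conversely, let $\pi(\vx)=0$. Replacing $\vx$ by
$-\vx$ if necessary, assume $\delta(\vx)\leq0$. Some $\vx+\vh$ has positive
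multiplicity, so it is zero by \eqref{positive}. Thus $\ker\pi=H$, equation
\eqref{adm} holds, and $\im\pi$ is infinite.

Finally, (1) with $M=\co$ gives $\pi(\vw)=\vw'$. Since $\rho_j(\vw')=-1$ for
every $j$, the image of $\pi$ is effective.
\end{proof}

This completes the proof of Theorem A.

\section{The condition on the characteristic}

\begin{proof}[Proof of Theorem B]
Suppose that $t\geq3$, that $\chr\bfk$ divides $n=|H|$, and that an equivalence
exists. Take $P$, $Q$ and $\pi$ from the proof of Theorem \ref{converse}.
Section 3 does not involve the field, so it applies to $\pi$.

In case (C), we have $\rho_3(H)=0$, $m_3=n$ and $r_3=p_3\geq2$. Let $T=T_{3,0}$.
By Proposition \ref{shape}, $PT$ is the cokernel of a nonzero morphism
$\co\to\co(\sum_{j\in J_3}\vz_j)$. By \eqref{basis}, this morphism is a scalar
multiple of $\prod_{j\in J_3}z_j$. So $PT$ is a direct sum of $n$ simple sheaves
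$N_j$ at distinct points. Since $QPT\cong T^{\oplus n}$ and $Q$ is faithful,
each $QN_j$ is isomorphic to $T$. Thus $T$ carries $n$ different equivariant
structures. But $\End T=\bfk$, so any two such structures differ by a
homomorphism $H\to\bfk^\times$. There are fewer than $n$ such homomorphisms, a
contradiction.

In case (K), the characteristic is $2$. By \eqref{power}, the three distinct
elements $r_1\vx_1,r_2\vx_2,r_3\vx_3$ lie in one coset of $H$. Hence
$w=x_1^{r_1}+x_2^{r_2}+x_3^{r_3}$ is nonzero and homogeneous for the grading by
cosets. With the normalization \eqref{normal}, we have $w^2=u+v+(v-u)=0$. So
multiplication by $w$ gives two nonzero morphisms
$F\co\to F\co(r_1\vx_1)\to F\co(\vc)$ with zero composite. Under $\Phi$ they
become nonzero morphisms between line bundles, which are injective. This is
again a contradiction.
\end{proof}

\begin{exm}
The homomorphism $\bbL(4,4,2)\to\bbL(2,2,2,2)$ sending $\vx_1,\vx_2,\vx_3$ to
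$\vz_1,\vz_2,\vz_3+\vz_4$ is admissible, and its kernel has order two
\cite[Lemma 3.1]{CC}. In characteristic $2$, this kernel satisfies condition (1)
of Theorem A but not condition (2). So \eqref{star} cannot be omitted.
\end{exm}

\end{document}
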